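\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Prev}{\mathsf{Prev}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Name}{\mathsf{Name}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Truly Subquadratic Deterministic Function Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Patterns with repeated variables arise in program analysis, term rewriting, and sequence databases. For strings, the basic search problem is \emph{function matching}: given a pattern of length $m$ and a text of length $n$, find every fragment of the text that is the image of the pattern under some map on letters. Since 2003, the problem has had a near-linear-time randomized algorithm. Deterministically, only $\tO(nm)$ time was known for large alphabets, and this is almost optimal in the convolutions model. Here, we give the first truly subquadratic deterministic algorithm; it takes $\tO(nm^{12/13})$ time over any alphabet. We first show how to halve a set of equality constraints so that the violated ones are split evenly at almost all alignments, without knowing which constraints are violated. Then, we use a chain of such halvings to discard almost all false alignments, and we recover the remaining ones exactly by decoding. After polynomial-time preprocessing of the pattern alone, the time drops to $\tO(nm^{5/6+\varepsilon})$, for any fixed $\varepsilon>0$. We also consider \emph{nonlinear tree pattern matching}, which asks for all subterms of an $n$-node term that are instances of an $m$-node term with repeated variables. We solve it in $\tO(nm^{37/38})$ deterministic time and in $\tO(n)$ randomized time, improving on the classic $\cO(nm)$ worst-case bound.
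\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{variable} in a pattern stands for an unknown value, and repeating the variable demands the same value in several places. Many applications need such patterns, including software analysis, where they describe code up to a reallocation of registers; image processing, where they describe an icon up to a change of color map~\cite{AALP06}; and term rewriting, where they are the left-hand sides of rules such as $x-x\to 0$~\cite{RR92}.

For strings, two matching relations have been studied. In \emph{parameterized matching}~\cite{Baker96}, distinct variables must receive distinct letters. This gives an equivalence relation, and an adaptation of the Knuth--Morris--Pratt algorithm finds all occurrences deterministically in near-linear time~\cite{AFM94}. In \emph{function matching}, introduced by Amir, Aumann, Cole, Lewenstein, and Porat~\cite{AACLP03,AALP06}, there is no such restriction: Given a text $T[0\dd n-1]$ and a pattern $P[0\dd m-1]$, report every $i\in[0,n-m]$ for which some function $f$, which may depend on $i$, satisfies $T[i+j]=f(P[j])$ for all $j\in[0,m)$.

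\begin{example}\label{ex:intro}
Let $P=\texttt{xyxzy}$ and $T=\texttt{abacbccb}$. The pattern occurs at position $0$, as $\texttt{abacb}$, and at position $3$, as $\texttt{cbccb}$. The second occurrence is not a parameterized match, because $\texttt{x}$ and $\texttt{z}$ are both mapped to $\texttt{c}$.
\end{example}

Amir et al.\ gave an $\cO(n\log n)$-time Monte Carlo algorithm, which may report false occurrences, and an $\cO(n\sigma\log m)$-time deterministic algorithm, where $\sigma$ is the number of distinct letters of $P$. They also proved that the latter is almost optimal in a restricted \emph{convolutions model}. When $\sigma=\Theta(m)$, it is no faster than checking each alignment separately. This leaves a basic question: \emph{can function matching be solved deterministically in $\tO(nm^{1-\varepsilon})$ time, for some constant $\varepsilon>0$?} To our knowledge, the question has been open since 2003. We answer it affirmatively.

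\paragraph{Contributions.}~We obtain the following results; $\tO(\cdot)$ hides factors polylogarithmic in $n$.

\begin{enumerate}
\item We solve function matching deterministically in $\tO(nm^{12/13})$ time (\cref{the:main}). Algebraic tests catch an alignment that violates only a few of the equalities required by $P$. The difficulty lies with alignments that violate many. We introduce a \emph{halving chain} of subsets of the equalities, such that almost every false alignment violates a small but positive number of them in some subset. We construct the chain without counting violations: two applications of the Cauchy--Schwarz inequality bound the error of a halving by a polynomial whose coefficients can be computed by convolutions.

\item We construct a halving chain that depends only on $P$ and works for every text. This gives $\tO(nm^{5/6+\varepsilon})$ time after $m^{\cO(1/\varepsilon)}$-time preprocessing (\cref{the:long}).

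\item We solve nonlinear tree pattern matching, in which a variable stands for a whole subterm, in $\tO(nm^{37/38})$ deterministic time and in $\tO(n)$ randomized time (\cref{the:tree}). The latter is optimal up to logarithmic factors. We know of no earlier worst-case bound that is polynomially below $\cO(nm)$, even with randomization.
\end{enumerate}

We do not claim that the deterministic exponents are optimal. Whether near-linear deterministic time is possible remains open.

\section{Preliminaries}\label{sec:prelim}

We work in the word RAM model with $\Theta(\log n)$-bit words. Letters can be compared in constant time, and $2\le m\le n$. All algorithms are deterministic unless stated otherwise.

Let $J$ be the set of positions $j$ such that the letter $P[j]$ also occurs before position $j$. For $j\in J$, let $\Prev(j)$ be the largest $j'<j$ with $P[j']=P[j]$~\cite{Baker96}. The map $\Prev$ is injective, and $P$ occurs at $i$ if and only if $T[i+j]=T[i+\Prev(j)]$ for all $j\in J$.

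Put $N=2m$, and identify $\ZN$ with $[0,N)$. For a cyclic binary string $H\in\{0,1\}^{\ZN}$, an \emph{alignment} $i\in\ZN$, and a \emph{constraint} $j\in J$, we define
\[
M[i,j]=H[i+j]-H[i+\Prev(j)]\in\{-1,0,1\}
\qquad\text{and}\qquad
V_i=\{j\in J: M[i,j]\neq 0\}.
\]
Thus, $V_i$ is the set of constraints \emph{violated} at $i$. We call $i$ \emph{true} if $V_i=\emptyset$ and \emph{false} otherwise. The \emph{binary problem} asks for all true alignments.

\begin{example}[cont'd from Example~\ref{ex:intro}]
We have $J=\{2,4\}$, $\Prev(2)=0$, and $\Prev(4)=1$. For $H=0100110100$, alignment $0$ is true and $V_1=\{2,4\}$. Since $M[1,2]=-1$ and $M[1,4]=1$, simply adding up the differences would miss both violations.
\end{example}

\begin{lemma}\label{lem:binary}
Function matching reduces in $\tO(n)$ time to $\cO((n/m)\log m)$ instances of the binary problem, all with the same $J$ and $\Prev$.
\end{lemma}
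\begin{proof}
Consider the length-$N$ windows of $T$ that start at multiples of $m$, padding $T$ arbitrarily at the end. Every length-$m$ fragment of $T$ lies in a window. In each window, replace the letters by their ranks and form one binary string per bit of the rank. Two letters are equal if and only if all their bits are. Hence a fragment is an occurrence if and only if its alignment is true in all binary strings of its window. Alignments that wrap around or use the padding are ignored.
\end{proof}

The \emph{correlation} of $x,y\in\mathbb{Z}^{\ZN}$ is given by $(x\star y)[i]=\sum_u x[u]\,y[u+i]$. For $\cO(\log n)$-bit entries, it can be computed exactly in $\tO(N)$ time~\cite[Chapter 8]{GG13}. We fix a prime $q$ with $N<q\le 2N$, found by a sieve, so that $1,\ldots,N$ are distinct nonzero elements of $\Fq$. We use the following standard facts.

\begin{lemma}[{\cite[Chapters 11 and 12]{GG13}}]\label{lem:prony}
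Let $X\subseteq\Fq\setminus\{0\}$ with $|X|\le s$, and let $y_r=\sum_{x\in X}c_x x^r$ for $r\ge 0$, where every $c_x\in\Fq$ is nonzero.
\begin{enumerate}
\item If $X\ne\emptyset$, then one of $y_0,\ldots,y_{s-1}$ is nonzero.
\item The minimal polynomial of the sequence $(y_r)$ is $\prod_{x\in X}(Y-x)$, and it can be computed from $y_0,\ldots,y_{2s-1}$ in $\tO(s)$ time.
\end{enumerate}
Moreover, the least common multiple of two polynomials of degree at most $s$ over $\Fq$ can be computed in $\tO(s)$ time.
\end{lemma}

We also use the method of conditional expectations~\cite{AS16} in the following form.

\begin{lemma}\label{lem:signs}
Let $\Phi$ be a polynomial of constant degree in at most $N$ variables $w_j$, given as a list of $\mu$ monomials with $\cO(\log N)$-bit integer coefficients. In $\tO(N+\mu)$ time, we can find signs $w_j\in\{-1,1\}$ such that $\Phi(w)$ is at most the mean of $\Phi$ over all choices of signs.
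\end{lemma}
\begin{proof}
Cancel all squares of variables; the constant term is now the mean. Assign every other monomial to its variable of largest index, and fix the variables in increasing order. When we reach $w_j$, the monomials assigned to it sum to a known multiple of $w_j$. We choose $w_j$ to make this sum nonpositive.
\end{proof}

\section{The Halving Chain}\label{sec:chain}

For $S\subseteq J$ and signs $w\in\{-1,1\}^S$, the \emph{discrepancy} of $w$ with respect to $H$ is
\[
\Disc(w)=\sum_{i\in\ZN}\Big(\sum_{j\in S\cap V_i}w_j\Big)^2.
\]
A \emph{halving chain of discrepancy $\Delta$} is a sequence $J=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_L=\emptyset$ with the following property. For each $\ell<L$, there are signs on $S_\ell$ of discrepancy at most $\Delta$, and $S_{\ell+1}$ is the smaller of the two sign classes (ties are broken arbitrarily). Since $|S_{\ell+1}|\le |S_\ell|/2$, we have $L\le\log_2 N$.

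For an integer $s\ge1$, we say that an alignment $i$ is \emph{$s$-exposed} if $1\le |V_i\cap S_\ell|\le s$ for some $\ell$.

\begin{lemma}\label{lem:exposed}
For a halving chain of discrepancy $\Delta$, at most $L\Delta/s^2$ false alignments are not $s$-exposed.
\end{lemma}
\begin{proof}
Let $i$ be such an alignment, and let $\ell<L$ be the largest index with $V_i\cap S_\ell\ne\emptyset$. This set has more than $s$ elements. None of them is in $S_{\ell+1}$, so they all have the same sign. Hence $i$ contributes more than $s^2$ to the discrepancy at level $\ell$. At most $\Delta/s^2$ alignments can do so at each level.
\end{proof}

\section{The Chain Construction Algorithm}\label{sec:construction}

We show how to find signs of small discrepancy on a given set $S\subseteq J$; doing so repeatedly yields a halving chain. We first express the discrepancy in terms of pairs of letters of $H$. We then give a construction that reads $H$. Finally, we give a slower construction that does not read $H$ and achieves smaller discrepancy.

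\paragraph{Pairs of Constraints.}~For an ordered pair $e=(j,j')$ of distinct elements of $S$, let $w_e=w_jw_{j'}$, and define the following elements of $\ZN$:
\[
h_e=j'-j,\qquad \delta_e=\Prev(j')-\Prev(j),\qquad d_e=j-\Prev(j).
\]
Let $\Gamma(e)$ be the number of alignments that violate both $j$ and $j'$. Index the coordinates of $\mathbb{R}^4$ by $\{0,1\}^2$. For $h,\delta,u\in\ZN$, let $\varphi_h(u)$ be the standard unit vector with index $(H[u],H[u+h])$, and let $\psi_\delta(u)$ be the one with index $(1-H[u],1-H[u+\delta])$.

\begin{lemma}\label{lem:pairs}
For every pair $e$, we have $\Gamma(e)=\sum_{u\in\ZN}\langle\varphi_{h_e}(u+d_e),\psi_{\delta_e}(u)\rangle$.
\end{lemma}
\begin{proof}
Let $e=(j,j')$, and put $u=i+\Prev(j)$. Then $j\in V_i$ means that $H[u+d_e]=1-H[u]$, and $j'\in V_i$ means that $H[u+d_e+h_e]=1-H[u+\delta_e]$. Both hold if and only if the two unit vectors coincide.
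\end{proof}

\paragraph{The Algorithm.}~The discrepancy is a quadratic polynomial in $w$ with off-diagonal coefficients $\Gamma(e)$. Computing one coefficient directly takes $\Theta(N)$ time, which is too slow. We instead consider only pairs with small $h_e$, and we eliminate $\psi_\delta$ by grouping pairs with equal $\delta_e$. What remains involves only correlations among a few of the sequences $\varphi_h$.

\begin{lemma}\label{lem:halving}
Given $H$, $S\subseteq J$, and an integer $b\in[1,N]$, we can compute signs $w$ on $S$ with $\Disc(w)\le 6N^3/\sqrt b$ in $\tO(Nb^2)$ time.
\end{lemma}
\begin{proof}
Partition $S$ into at most $\lceil N/b\rceil\le 2N/b$ \emph{blocks} according to $\lfloor j/b\rfloor$. Let $E$ be the set of pairs $(j,j')$ with $j<j'$ in a common block. Then $|E|\le Nb/2$, and $h_e\in[1,b)$ for all $e\in E$. The Cauchy--Schwarz inequality over the blocks $G$ gives
\begin{equation}\label{eq:first}
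\Disc(w)\le\frac{2N}{b}\sum_{G}\sum_{i\in\ZN}\Big(\sum_{j\in G\cap V_i}w_j\Big)^2
\le\frac{2N}{b}\Big(N^2+2\sum_{e\in E}w_e\Gamma(e)\Big).
\end{equation}

For each $\delta\in\ZN$, split $\{e\in E:\delta_e=\delta\}$ into as few \emph{bundles} of at most $b$ pairs as possible. There are at most $N+|E|/b\le 3N/2$ bundles in total. For a bundle $B$, let $\delta(B)$ be the common value of $\delta_e$, and define
\[
F_B(u)=\sum_{e\in B}w_e\,\varphi_{h_e}(u+d_e),
\qquad
\Phi(w)=\sum_B\sum_{u\in\ZN}\|F_B(u)\|^2.
\]
Each $\psi_\delta(u)$ has norm $1$. Thus, \cref{lem:pairs} and a second application of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:second}
\sum_{e\in E}w_e\Gamma(e)=\sum_B\sum_{u\in\ZN}\langle F_B(u),\psi_{\delta(B)}(u)\rangle\le\sqrt{\Phi(w)\cdot 3N^2/2}.
\end{equation}

We next write down $\Phi$ explicitly. For $h,h'\in[1,b)$ and $\lambda\in\ZN$, let
\[
\Corr_{h,h'}[\lambda]=\sum_{u\in\ZN}\langle\varphi_h(u),\varphi_{h'}(u+\lambda)\rangle.
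\]
For fixed $h$ and $h'$, this vector is a sum of four correlations, so the whole table takes $\tO(Nb^2)$ time to compute. Expanding the squares, we obtain
\[
\Phi(w)=\sum_B\sum_{e,e'\in B}\Corr_{h_e,h_{e'}}[d_{e'}-d_e]\cdot w_ew_{e'}.
\]
This is a list of at most $b|E|\le Nb^2/2$ monomials of degree four.

Distinct pairs of $E$ are distinct as two-element sets, so $w_ew_{e'}$ has mean zero for $e\ne e'$. Each term with $e=e'$ equals $N$. Hence the mean of $\Phi$ is $N|E|\le N^2b/2$, and \cref{lem:signs} finds $w$ with $\Phi(w)\le N^2b/2$ in $\tO(Nb^2)$ time. By \eqref{eq:first} and \eqref{eq:second},
\[
\Disc(w)\le\frac{2N}{b}\big(N^2+\sqrt{3b}\,N^2\big)\le \frac{6N^3}{\sqrt b}.\qedhere
\]
\end{proof}

\paragraph{Text-Independent Construction.}~If we allow polynomial time, a single choice of signs can serve all strings $H$.

\begin{lemma}\label{lem:universal}
Fix an integer $k\ge1$. Given $S\subseteq J$, we can compute in $\tO(N^{2k+2})$ time signs $w$ on $S$ such that $\Disc(w)=\cO(N^{5/2+1/k})$ for every $H$.
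\end{lemma}
\begin{proof}
We define a matrix $A$ whose rows and columns are indexed by $\ZN^2$. Starting from zero, for every ordered pair $e$ of distinct elements of $S$ and every $u\in\ZN$, we add $w_e$ to the entry in row $(h_e,u+d_e)$ and column $(\delta_e,u)$. This matrix does not depend on $H$. We have $\sum_{h,u}\|\varphi_h(u)\|^2=\sum_{\delta,u}\|\psi_\delta(u)\|^2=N^2$. Applying \cref{lem:pairs}, and bounding each of the four coordinates by means of the spectral norm $\|A\|$, we obtain
\[
\Disc(w)\le N^2+\sum_e w_e\Gamma(e)\le N^2+N^2\|A\|.
\]

Now $\|A\|^{2k}\le\Psi(w)$, where $\Psi(w)=\operatorname{tr}((AA^{\top})^k)$. Expanding the trace gives one monomial $w_{e_1}\cdots w_{e_{2k}}$ for each sequence $(e_1,u_1),\ldots,(e_{2k},u_{2k})$ in which cyclically consecutive terms alternately share a column and a row. Such a sequence is determined by $u_1$ and $e_1,\ldots,e_{2k}$. Given $e_{r-1}$, we know $\delta_{e_r}$ or $h_{e_r}$. Since $\Prev$ is injective, either element of $e_r$ then determines the other. Thus, there are at most $N\cdot N^2\cdot N^{2k-1}=N^{2k+2}$ monomials, and we can list them in $\cO(N^{2k+2})$ time.

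A monomial has mean $1$ if every variable occurs in it an even number of times, and mean $0$ otherwise. In the former case, it has at most $2k$ distinct variables. Call $e_r$ \emph{fresh} if neither of its elements occurs in $e_1,\ldots,e_{r-1}$. Then at most $k$ pairs are fresh, and $e_1$ is one of them. There are at most $2^{2k}$ ways to select the fresh indices, $N^3$ choices for $(e_1,u_1)$, $N$ choices for each further fresh pair, and $\cO(k)$ choices for each remaining pair. Hence the mean of $\Psi$ is $\cO(N^{k+2})$. By \cref{lem:signs}, we find signs with $\|A\|=\cO(N^{1/2+1/k})$.
\end{proof}

\section{Pattern Matching Algorithms}

We first use halving chains for function matching (\cref{sec:function}). We then use the resulting algorithm for nonlinear tree pattern matching (\cref{sec:tree}).

\subsection{Function Matching}\label{sec:function}

Consider an instance of the binary problem, together with a halving chain of discrepancy $\Delta\ge 1$. Put $s=\lceil(\Delta\log_2N)^{1/3}\rceil$. We find all true alignments in $\tO(Ns)$ time, using two phases. All sums below are taken in $\Fq$.

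\paragraph{Phase I.}~It discards all but at most $s$ false alignments. For every $\ell<L$, $r\in[0,s)$, and $i\in\ZN$, we compute
\begin{equation}\label{eq:row}
\sum_{j\in S_\ell}(j+1)^r M[i,j].
\end{equation}
For fixed $\ell$ and $r$, these $N$ values form the vector $x\star H$. Here $x$ is obtained from the zero vector by adding $(j+1)^r$ at index $j$ and subtracting it at index $\Prev(j)$, for each $j\in S_\ell$. Hence the phase takes $\tO(Ns)$ time.

Let $C$ be the set of alignments at which all the sums \eqref{eq:row} vanish. Every true alignment is in $C$. By \cref{lem:prony}(1), no $s$-exposed alignment is in $C$. Let $D$ be the set of false alignments in $C$. By \cref{lem:exposed}, we have $|D|\le L\Delta/s^2\le s$.

\paragraph{Phase II.}~It identifies $D$ by exchanging the roles of alignments and constraints. For $j\in J$, let $D_j=\{i\in C: j\in V_i\}$. Then $D=\bigcup_{j\in J}D_j$, and so $|D_j|\le s$ for \emph{every} $j$. For all $j\in J$ and $r\in[0,2s)$, we compute
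\[
y_{j,r}=\sum_{i\in C}(i+1)^rM[i,j]=\sum_{i\in D_j}(i+1)^rM[i,j].
\]
One correlation suffices for each $r$. Indeed, let $x_r[i]=(i+1)^r$ for $i\in C$ and $x_r[i]=0$ otherwise. Then $y_{j,r}=(x_r\star H)[j]-(x_r\star H)[\Prev(j)]$.

By \cref{lem:prony}(2), we obtain $\Lambda_j(Y)=\prod_{i\in D_j}(Y-i-1)$ in $\tO(s)$ time for each $j$. Rather than finding the roots of each of these polynomials, we compute their least common multiple
\[
\Lambda(Y)=\prod_{i\in D}(Y-i-1),
\]
incorporating one $\Lambda_j$ at a time. Every intermediate result divides $\Lambda$, so each step takes $\tO(s)$ time. Finally, we evaluate $\Lambda(i+1)$ for all $i\in C$ in $\cO(Ns)$ time. The true alignments are exactly those with a nonzero value.

\medskip

It remains to supply the chain. We apply \cref{lem:halving} at each level with $b=\lceil N^{6/13}\rceil$. This takes $\tO(Nb^2)=\tO(N^{25/13})$ time and gives $\Delta=6N^{36/13}$. Then $s=\tO(N^{12/13})$, and the two phases also take $\tO(N^{25/13})$ time. Together with \cref{lem:binary}, this proves our main result.

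\begin{theorem}\label{the:main}
For any text of length $n$ and any pattern of length $m$, over arbitrary ordered alphabets, function matching can be solved deterministically in $\tO(nm^{12/13})$ time.
\end{theorem}

Alternatively, we construct one chain by \cref{lem:universal} and use it for all the binary instances. Then $s=\tO(N^{5/6+1/(3k)})$, which gives a better bound for long texts.

\begin{theorem}\label{the:long}
For any fixed integer $k\ge1$, a pattern of length $m$ can be preprocessed deterministically in $\tO(m^{2k+2})$ time, so that function matching in any text of length $n$ takes $\tO(nm^{5/6+1/(3k)})$ deterministic time.
\end{theorem}

\subsection{Nonlinear Tree Pattern Matching}\label{sec:tree}

A \emph{term} is a rooted ordered tree whose nodes are labeled by symbols, each symbol having a fixed number of children. We are given a subject term $t$ with $n$ nodes and a pattern term $p$ with $m$ nodes, some leaves of which are labeled by variables. The pattern \emph{occurs} at a node $u$ of $t$ if some substitution of terms for the variables turns $p$ into the subterm rooted at $u$. A variable may label many leaves, and these must all receive the same term. Function matching is the special case in which both terms encode lists of letters.

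A \emph{position} is a word of child indices. By $uz$ we denote the node reached from $u$ by following the word $z$, if it exists; positions of $p$ are read from its root. By $\Size(u)$ we denote the number of nodes in the subterm rooted at $u$. A node of $t$ is a \emph{candidate} if $p$ occurs there once all its variable leaves are given distinct variables.

\begin{lemma}[\cite{CHI99,CH03}]\label{lem:linear}
All occurrences of a pattern term without repeated variables can be found deterministically in $\tO(n)$ time.
\end{lemma}

This result is often stated for unlabeled ordered binary trees. Terms reduce to that case with a logarithmic overhead: we list the children of each node along a path, and attach a fixed-length path that spells its label by left and right turns.

Our reduction to strings follows a periodic path of $p$, as does the reduction of Cole and Hariharan~\cite{CH03}. We prove the version that we need in full.

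\paragraph{Preprocessing.}~We find the candidates by \cref{lem:linear}. We also give each node $v$ of $t$ an integer $\Name(v)\in[1,n]$, so that two nodes have the same name if and only if their subterms are equal. This takes $\tO(n)$ time, by sorting the nodes of each height by their label and the names of their children.

Let $c$ be the longest position of $p$ whose subterm has more than $m/2$ nodes. If $c$ is nonempty, let $\omega$ be the prefix of $c$ whose length is the smallest period of $c$. Otherwise, let $\omega=1$. In both cases $\omega$ is primitive, so it occurs in $\omega\omega$ only as a prefix and as a suffix. Let $K<m$ be the largest integer such that $\omega^K$ is a position of $p$. Every position of $p$ can be written uniquely as $\omega^kz$, where $k\in[0,K]$ and $\omega$ is not a prefix of $z$. Let $Z$ be the set of all such words $z$. It is closed under prefixes and $|Z|\le m$; we store it as a trie.

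\begin{example}
For $p=f(x,f(y,f(y,x)))$, we have $m=7$, $c=\omega=2$, and $K=3$. The set $Z$ consists of the empty word and the word $1$. The variable $x$ is at positions $\omega^0 1$ and $\omega^3$.
\end{example}

A node is \emph{active} if it equals $u\omega^k$ for a candidate $u$ and some $k\in[0,K]$. A \emph{run} is a maximal sequence $v,v\omega,v\omega^2,\ldots$ of active nodes. As $v\mapsto v\omega$ is injective, the runs partition the active nodes. Each run starts with a candidate.

We compute the map $v\mapsto v\omega$ in $\tO(n)$ time by doubling. In round $r$, we find the $2^r$-th ancestor of each node and use sorting to name the word on the $2^r$ edges above it; we treat $\omega$ as one additional path. Two names then tell whether the $|\omega|$ edges above a node spell $\omega$. A scan along the chains of this map gives the runs.

\paragraph{Combinatorial Results.}~Let $\Cost(v)$ be the number of words $z\in Z$ for which $vz$ exists. We bound the total cost of the active nodes.

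Call a node $v$ of $t$ \emph{big} if $\Size(v)>m/2$. Fewer than $2n/m$ big nodes have no big child, as their subterms are disjoint. Hence fewer than $2n/m$ have two or more big children. The big nodes therefore split into $\cO(n/m)$ downward paths, in each of which every node but the last has exactly one big child. The differences $\Size(\text{first})-\Size(\text{last})$ of these paths count disjoint sets of nodes, so they sum to at most $n$. Cutting each path according to $\lfloor 2\,\Size(v)/m\rfloor$ thus yields $\cO(n/m)$ subpaths in total, which we call \emph{segments}. Within a segment, any two sizes differ by less than $m/2$.

\begin{lemma}\label{lem:runs}
There are $\cO(n/m)$ runs.
\end{lemma}
\begin{proof}
For a candidate $u$, call $uc$ its \emph{end}. Ends are big, and distinct candidates have distinct ends. Since every run contains a candidate, it suffices to show that the candidates with ends in a given segment belong to at most three runs.

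Let $y$ and $y''$ be the highest and the lowest end in the segment, and let $y'=u'c$ be any end in it other than $y''$. We claim that the distance from $y$ to $y'$ is less than $|c|$. Otherwise, $u'$ lies in the subterm at $y$, and so do the $m$ nodes $u'\pi$, where $\pi$ ranges over the positions of $p$. By the choice of $c$, at most $m/2$ of these nodes lie in the subterm at any one child of $y'$. In particular, at most $m/2$ lie in the subterm at $y''$. Hence $\Size(y)-\Size(y'')\ge m/2$, a contradiction.

By the claim, the ends other than $y''$ split into two classes, each with pairwise distances below $|c|/2$. Let $uc$ and $u'c$ be in one class, with $u'c$ at distance $d>0$ below $uc$. The word on the path from $u$ to $u'c$ has length $|c|+d$, and it starts and ends with $c$. Thus, $d$ is a period of $c$. As $|\omega|\le d<|c|/2$, the periodicity lemma~\cite{FW65} shows that $\gcd(|\omega|,d)$ is a period too, so $|\omega|$ divides $d$. It follows that $u'=u\omega^k$ for $k=d/|\omega|$. The word $\omega^k$ is a prefix of $c$, so $k\le K$. Hence $u$ and $u'$ are in the same run.
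\end{proof}

\begin{lemma}\label{lem:cost}
The sum of $\Cost(v)$ over all active nodes $v$ is $\cO(n)$.
\end{lemma}
\begin{proof}
We always have $\Cost(v)\le m$. If $v\omega$ exists, then also $\Cost(v)\le\Size(v)-\Size(v\omega)$, because no word of $Z$ starts with $\omega$. By \cref{lem:runs}, the first and last nodes of all runs contribute $\cO(n)$. The other active nodes $v$ fall into two cases.
\begin{enumerate}
\item The node $v\omega$ is not big. The first such $v$ in a run costs at most $m$. The later ones are not big themselves, so their costs telescope to at most $m/2$. The total over all runs is $\cO(n)$.

\item The node $v\omega$ is big. Let $Q_v$ be the path from $v$ to $v\omega$, without $v\omega$. These paths consist of big nodes, and we claim that they are pairwise disjoint. If $Q_v$ and $Q_{v'}$ meet, with $v'$ deeper than $v$, then $v'$ lies on $Q_v$ at a distance $d\in(0,|\omega|)$ from $v$. Neither node is first in its run, so the $|\omega|$ edges above each of them spell $\omega$. Then $\omega$ occurs in $\omega\omega$ at offset $d$, contradicting primitivity.

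Consequently, only $\cO(n/m)$ of the paths contain the last node of a segment, and they contribute $\cO(n)$. For every other path, $v$ and $v\omega$ lie in one segment. By disjointness, the corresponding costs telescope to less than $m/2$ per segment, which is again $\cO(n)$ in total.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Phase I.}~It arranges the candidates in groups and builds a table for each group. In a run $v_0,v_1,\ldots$, we group the candidates $v_i$ according to $\lfloor i/(K+1)\rfloor$. Fix a group, and shift the indices so that its candidates are $\{v_i:i\in I\}$, with $0\in I\subseteq[0,K]$. The group \emph{uses} the nodes $v_0,\ldots,v_{\max I+K}$, all of which belong to the run. For $z\in Z$, let
\[
B_z=\{k\in[0,\max I+K]: v_kz\text{ exists}\},
\qquad
\beta_z[k]=\Name(v_kz)\quad\text{for }k\in B_z.
\]
The \emph{weight} of the group is $W=\sum_z|B_z|$. A single candidate accounts for $m$ distinct table entries, so $W\ge m$.

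Each active node is used by at most two groups. By \cref{lem:cost}, the weights of all groups therefore sum to $\cO(n)$. We list the entries of $v_k$ in $\cO(\Cost(v_k))$ time by traversing $t$ from $v_k$ together with the trie of $Z$. At each trie node, we scan the children in increasing order and stop at the first index that is absent in $t$. Hence all tables can be built and sorted in $\tO(n)$ time.

Let $A_z$ be the set of all $k$ such that $\omega^kz$ is a variable leaf of $p$. Then $I+A_z\subseteq B_z$. A candidate $v_i$ of the group is an occurrence if and only if
\begin{equation}\label{eq:tree}
\beta_z[i+k]=\beta_{z'}[i+k']\quad\text{whenever the leaves $\omega^kz$ and $\omega^{k'}z'$ have the same variable.}
\end{equation}

\paragraph{Phase II.}~It checks \eqref{eq:tree} for a group in $\tO(Wm^{37/38})$ time. Let $R$ be the number of words $z$ with $A_z\neq\emptyset$; if $R=0$, there is nothing to check. Each such word has $|B_z|\ge|I|$, so $|I|\le W/R$. If $R\ge m^{1/38}$, we check every candidate separately, in $\tO(|I|m)=\tO(Wm^{37/38})$ time.

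Otherwise, we construct an instance of function matching. For each of the $R$ words $z$, we append a block of $2K+1$ letters to the pattern and one to the text. The pattern block holds the variable of the leaf $\omega^kz$ at each index $k\in A_z$; each of its other indices holds a letter used nowhere else. The text block holds $\beta_z[k]$ at each index $k\in B_z$, and $0$ elsewhere. We then append $K$ more zeros to the text.

A shift by $i\in I$ keeps every variable within its own block, as $i+k\le 2K$. Thus, the string pattern occurs at $i$ if and only if \eqref{eq:tree} holds. By \cref{the:main}, the time is
\[
\tO\big((Rm)^{25/13}\big)=\tO\big(m^{75/38}\big)=\tO\big(Wm^{37/38}\big),
\]
where we used $R<m^{1/38}$ and $W\ge m$. The total over all groups is $\tO(nm^{37/38})$.

\paragraph{Randomized Algorithm.}~With randomization, Phase II takes $\tO(W)$ expected time. We combine random weights, as in~\cite{AACLP03}, with length reduction for sparse convolutions, as in~\cite{CH02}.

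Fix an integer $\gamma\ge1$. It suffices to check \eqref{eq:tree} for consecutive leaves with the same variable, which gives fewer than $m$ equalities. We multiply the difference of the two sides of each equality by an independent uniform integer from $[1,n^{\gamma+1}]$, and add the results. For candidate $v_i$, this gives a fingerprint of the form
\[
\sum_{z}\ \sum_{k\in A_z}\alpha_z[k]\,\beta_z[i+k],
\]
where the integers $\alpha_z[k]$ have $\cO(\log n)$ bits and do not depend on $i$. The fingerprint of an occurrence is zero. For any other candidate, it is a nonzero linear form in the random integers, so it vanishes with probability at most $n^{-\gamma-1}$.

We compute the inner sums for one $z$ with $A_z\ne\emptyset$, and for all $i\in I$, in rounds. Note that $|A_z|,|I|\le|B_z|$. In each round, we choose $\varrho$ uniformly from the first $2|B_z|\lceil\log_2 (2m)\rceil$ primes, so that $\varrho=\tO(|B_z|)$. An element of $B_z$ is \emph{isolated} if no other element of $B_z$ is congruent to it modulo $\varrho$. A difference of two distinct elements has at most $\log_2(2m)$ prime factors, so each element is isolated with probability at least $1/2$.

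Let $B'$ be the set of elements that are isolated for the first time in this round. We fold $\alpha_z$ and the restriction of $\beta_z$ to $B'$ modulo $\varrho$, adding entries with congruent indices, and compute the correlation of the two vectors. Its entry $i\bmod\varrho$ is the sum of $\alpha_z[k]\beta_z[k']$ over all $k\in A_z$ and $k'\in B'$ with $k'\equiv i+k$. For $i\in I$, we have $i+k\in B_z$, and so isolation forces $k'=i+k$. We therefore obtain exactly the terms with $i+k\in B'$.

A round takes $\tO(|B_z|)$ time, and all elements have been isolated after an expected $\cO(\log m)$ rounds. Summing over the words $z$ and the groups gives $\tO(n)$ expected time. A union bound over the at most $n$ candidates completes the proof of the following result.

\begin{theorem}\label{the:tree}
For any subject term with $n$ nodes and any pattern term with $m$ nodes, in which variables may repeat, all occurrences can be found deterministically in $\tO(nm^{37/38})$ time. For any fixed $\gamma$, they can also be found in $\tO(n)$ expected time by an algorithm that reports every occurrence and, with probability at least $1-n^{-\gamma}$, nothing else.
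\end{theorem}

\section{Related Work}\label{sec:related}

The work closest to ours is that of Amir et al.~\cite{AACLP03,AALP06}. Their lower bound is specific to the convolutions model and does not apply to general algorithms. Our Phase II in \cref{sec:function} correlates the text with the set of alignments that survived Phase I, and decodes these alignments jointly. Igarashi et al.~\cite{IDYS17} studied variants with constants. They gave a method that uses separate convolutions for each variable, and a bit-parallel method; neither is truly subquadratic when there are $\Theta(m)$ variables. Very recently, Fischer et al.~\cite{FJPU26} computed text-to-pattern Hamming distances deterministically in $\cO(nm^{1/2-\varepsilon})$ time. That problem compares a pattern letter with a text letter. Each of our constraints compares two text letters, at a distance that varies with the constraint.

Several of our tools have precedents. Algebraic codes were used for matching with mismatches by Clifford et al.~\cite{CEPR09}. K\"unnemann~\cite{Kun18} verified matrix products deterministically when few entries are wrong; there, too, the hard case is that of many errors. Subsampling until few witnesses remain goes back to Valiant and Vazirani~\cite{VV86}, and halving by low-discrepancy signs is standard~\cite{Cha00}. Alon and Naor~\cite{AN96} derandomized subsampling for Boolean matrix products, where the witnesses in a sample can be counted by matrix multiplication. We have no comparably fast way to count violations, and \cref{lem:halving} takes its place. Eliminating functions by repeated use of the Cauchy--Schwarz inequality is familiar from additive combinatorics~\cite{Gow01}, and \cref{lem:universal} uses the usual trace method.

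Tree pattern matching was studied systematically by Hoffmann and O'Donnell~\cite{HO82}. For patterns without repeated variables, the $\cO(nm)$ bound was improved by Kosaraju~\cite{Kos89} and by Dubiner et al.~\cite{DGM94}, and then made near-linear by Cole, Hariharan, and Indyk~\cite{CHI99,CH03}. Ramesh and Ramakrishnan~\cite{RR92} handled repeated variables with an algorithm that is linear on average, but is not known to be subquadratic in the worst case. The bounds of \cref{the:tree} hold for every input.

\end{document}
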